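\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{upgreek}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Storing a Nitrogen-Vacancy spin in the motion of a nanodiamond: Towards Stern-Gerlach interferometry beyond the spin lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference of a massive object would test quantum mechanics on new scales and may show how it fits together with gravity. One route applies Stern-Gerlach forces to a single spin in a nanodiamond. Levi et al.\ found that spin coherence of tens of microseconds allows nanometer splitting for $10^7$ atoms, and identified this coherence as the obstacle to larger splitting. Here we show theoretically that the spin need not survive the flight at all. A short pulse sequence moves the which-path label from the spin into the modular momentum of the diamond and later retrieves it. The stored signal is unaffected by complete dephasing and relaxation of the spin. The sequence works for any motional state and needs no nuclear memory, intermediate measurement or spin reset. For the same mass and gradient, with $T_2=79\,\upmu$s, it gives $1.5\,\upmu$m of splitting at a contrast of $0.52\pm0.03$ in a 10\,Hz trap. The usual loop gives 1.6\,nm at this contrast. We also bound the closed-loop contrast of every pulse sequence in every quadratic potential, and prove that the bound is attained in the semiclassical limit. It shows that spin coherence limits the impulse delivered to the diamond and places no limit on the duration of the interferometer. Our model is one-dimensional, with ideal microwave pulses and Markovian spin noise.
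\end{abstract}

\section{Introduction}

The superposition principle is untested for most of the masses and distances at which gravity could matter. A Stern-Gerlach interferometer (SGI) for a nanodiamond (ND) holding one nitrogen-vacancy (NV) center is a leading proposal for entering this regime \cite{Scala,Wan,Bose,Margalit}. When its loop closes in phase space, its signal does not depend on the initial motion of the ND.\\

Levi et al.\ \cite{Levi} consider an ND of $10^7$ atoms in an atom-chip gradient of $10^5$\,T/m. With demonstrated coherence times, such as the Hahn-echo value $T_2=79\,\upmu$s of Ref.\,\cite{Trusheim}, they obtain a splitting of order nanometers. The two arms carry different spin states throughout, so the whole loop must fit within about $T_2$.\\

Here we remove this restriction. Theorem~\ref{thm:short} gives a short sequence, and its contrast, for a flight of any length. At the parameters of Ref.\,\cite{Levi} it increases the splitting about a thousandfold in a 10\,Hz trap. Theorem~\ref{thm:opt} determines the best closed-loop contrast that any sequence can reach at a given splitting, in the semiclassical limit. All results are analytic, and the proofs are in the appendices.

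\section{Background}

Several ways to larger splitting have been proposed. Pedernales, Morley and Plenio \cite{Pedernales}, and Wood, Bose and Morley \cite{Wood}, combine the SGI with dynamical decoupling. The groups of Sougato Bose and Anupam Mazumdar amplify a small splitting in inverted potentials \cite{Braccini,Zhou}. A recent double-well design predicts $400\,\upmu$m \cite{Trenggana}, with the path label held in a nuclear spin for about 0.3\,s, a type of storage also proposed in Refs.\,\cite{Bose,Levi}. In all these schemes some internal state has to stay coherent during the entire flight.\\

One may instead disentangle the spin from the path. Yin, Li, Zhang and Duan suggested this for an ND \cite{Yin}. Conditional displacements perform the task for superpositions of coherent states \cite{Diringer,Singh}, and the group of Gerhard Kirchmair has prepared cat states from thermal states of a cavity \cite{Yang}. These methods tell the arms apart by where they lie in phase space, and so rely on an initial state that is narrow compared with the separation.\\

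For much hotter states one can measure the spin in mid-sequence, as in the work of Asadian, Brukner and Rabl \cite{Asadian} (see also \cite{Khosla}). The correlation of two such Ramsey measurements has amplitude $1/2$ in the hot limit. One can also park the signal in the spin populations, as in Hahn's stimulated echo \cite{Hahn}. This again retains one half, which then decays with the relaxation time $T_1$.\\

Our construction draws on ideas from quantum information. A discrete system can be encoded in modular variables of an oscillator \cite{GKP,Pantaleoni}, and Lau and Plenio showed that an encoding need not start from a cold oscillator \cite{Lau}. The closest precursor is the work of Freegarde and Segal \cite{Freegarde}, who exchange the internal state of an atom with binary digits of its momentum in order to cool it. We also use coherence pathways and phase cycling from magnetic resonance \cite{Bodenhausen}, exponential weights in the manner of Combes and Thomas \cite{Combes}, and a factorization theorem of Haah \cite{Haah}. To our knowledge, the relaxation-proof SGI, its contrast formula and the optimal contrast law are new.

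\section{Theoretical Setup}

We describe the motion along the gradient, in the rotating frame of the spin, by
\begin{equation}
H=\frac{p^2}{2m}+\frac12m\omega^2(t)x^2-\bigl[f(t)+F(t)S_z\bigr]x,\qquad |F(t)|\le F_0=ma .
\end{equation}
Here $S_z\ket s=s\ket s$ with $s=0,\pm1$, the Stern-Gerlach force is $F$, and $f$ is the force to be sensed. The total curvature $\omega^2(t)$ includes the diamagnetic contribution and may be negative. We treat it as prescribed, so a constant $\omega$ means that the trap electrodes compensate for diamagnetism while the gradient is on. A \emph{sequence} is a choice of $F(t)$ and of finitely many microwave (MW) pulses, which are arbitrary instantaneous spin unitaries.\\

Spin noise acts at all times through a generator $\cL$. It damps each coherence $\kb{s}{s'}$ at the rate $\gamma_{|s-s'|}$, damps traceless diagonal matrices at the rate $1/T_1$, and leaves the identity fixed. We assume
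\begin{equation}
\gamma_1=1/T_2,\qquad 2/T_2\le\gamma_2\le4/T_2,\qquad T_1\ge T_2,
\end{equation}
and put $\gamma_0=0$. Purely magnetic white noise has $\gamma_2=4/T_2$.\\

A separation $z=(\xi,\dot\xi)$ between two arms is represented by the displacement operator $D(z)=\exp[i(m\dot\xi x-\xi p)/\hbar]$. For sums $X=\sum_zX_zD(z)$, with spin matrices $X_z$, we use the inner product
\begin{equation}\label{eq:ip}
\langle X,Y\rangle=\sum_z\Tr(X_z^\dagger Y_z).
\end{equation}
Under $H$, the operator $\kb{s}{s'}D(z)$ keeps its form and acquires a phase $\varphi$, where (Appendix~A)
\begin{equation}\label{eq:flow}
m(\ddot\xi+\omega^2\xi)=kF,\qquad \hbar\dot\varphi=\Bigl[f+\frac{s+s'}2F\Bigr]\xi,\qquad k=s-s'.
\end{equation}
We call $k$ the order of the operator.\\

Let $\Lambda$ be the evolution between an opening and a closing $\pi/2$ pulse, and let $E=\kb10$. The Ramsey fringe for an initial motional state $\rho$ has complex amplitude $\Tr[E^\dagger\Lambda(E\otimes\rho)]$. By Eq.\,\eqref{eq:flow}, $\Lambda^\dagger E$ is a finite sum $\sum_zB_zD(z)$, so this amplitude equals $\sum_z\Tr(B_z^\dagger E)\Tr[\rho D(z)^\dagger]$. The term $z=0$ collects the closed loops and is independent of $\rho$:
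\begin{equation}
\cC=\langle E,\Lambda E\rangle,\qquad V=|\cC| .
\end{equation}
The contrast $V$ is the peak-to-peak swing of the corresponding Ramsey probability.\\

The terms with $z\ne0$ vanish in the hot limit. They can also be removed exactly for any $\rho$ by phase cycling. Indeed, shifting $\rho$ along a force-free trajectory $y(t)$ is equivalent to adding $-F(t)y(t)S_z$ to $H$, and this term can be programmed into the MW phases. The shift multiplies the term $z$ by a phase linear in $y$, so a suitable average over $y$ leaves only $z=0$.

\section{Results in a harmonic trap}

The idea is easiest to see in an idealized form. Divide the momentum axis into cells as wide as one Stern-Gerlach kick, and suppose that the ND starts in an unknown cell $n$. Apply a kick, then subtract the cell index from the spin modulo 3, and then kick again:
\begin{equation}\label{eq:idea}
(s,\,n)\ \longrightarrow\ (s,\,n+s)\ \longrightarrow\ (\bar s,\,n+s)\ \longrightarrow\ (\bar s,\,n+\bar s+s),\qquad \bar s\equiv-n \pmod 3 .
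\end{equation}
We call these steps \emph{split}, \emph{erase} and \emph{sort}. After the second step both arms have the same spin $\bar s$, so dephasing is harmless. After the third step the cell index equals $s$ modulo 3, whatever $n$ was. The spin is then not needed for decoding, so relaxation is harmless too.\\

For a constant $\omega>0$ we implement these steps as follows.
\begin{enumerate}
\item \emph{Split.} Apply $F_0$ for a time $\tau$ centered at $t=0$. Afterwards the separation is
\begin{equation}\label{eq:dx}
\xi(t)=\Delta x\sin\omega t,\qquad \Delta x=\frac{2a}{\omega^2}\sin\frac{\omega\tau}2\simeq\frac{a\tau}\omega .
\end{equation}
\item \emph{Erase.} Let $R$ be the MW pulse with matrix elements $R_{sj}=e^{-2\pi isj/3}/\sqrt3$. Apply $R^\dagger$, a bipolar gradient pulse, and $R$. The gradient pulse displaces level $s$ by $s\eta(t)$, where $\eta=\eta_0\cos\omega t$ and $\eta_0=2\pi\hbar/(3m\omega\Delta x)$. Any duration $\tau_B$ with $a\tau_B^2\ge4\eta_0(1+\omega\tau_B)$ suffices.
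\item \emph{Sort.} Apply $F_0$ for a time $\tau_K$ centered at $t_d$, where
\begin{equation}\label{eq:timing}
\sin\frac{\omega\tau_K}2=\frac{\sin(\omega\tau/2)}{\cos\omega t_d},\qquad
\frac{m\omega\Delta x^2}\hbar\tan\omega t_d\in2\pi\mathbb Z .
\end{equation}
\item \emph{Wait} with the gradient off for a time $T_w=\pi/\omega-2t_d-\tau_K$.
\item \emph{Close.} At the times mirrored about $\pi/2\omega$, repeat the sorting pulse, the erasing step with $-\eta$ in place of $\eta$, and the splitting pulse.
\end{enumerate}
The pulses must not overlap. Steps 2 and 3 together take the time $t_s=t_d+(\tau_K-\tau)/2$.

\begin{theorem}\label{thm:short}
Let $r_k=e^{-\gamma_k\tau_B}$. Up to a known constant phase, this sequence has
\begin{equation}\label{eq:main}
\cC=e^{-2\tau/T_2}\,e^{i\phi}\left[\frac{9+8r_1^2\cos\chi+2r_2^2\cos2\chi}{27}+\delta\right],\qquad
|\delta|\le\frac{2t_s}{T_1}+e^{-T_w/T_2}.
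\end{equation}
Here $\phi=\hbar^{-1}\int f\xi\,dt$ is the usual phase of a two-arm loop with splitting $\Delta x$. The phase $\chi$ is the same integral taken over the small displacement $\eta$, including its ramps.
\end{theorem}

The main term does not decay with the flight time. For a constant force and mirrored ramps, $\chi=0$ because $\eta$ is odd about the midpoint. With a fast store and a long flight the bracket then equals $19/27\approx0.70$. This exceeds the value $1/2$ of the measurement and stimulated-echo methods, and it holds even for $T_w\gg T_1$. All pathways in the main term have a separation within $2\eta_0$ of $\xi(t)$.\\

The parameters of Ref.\,\cite{Levi} give $m=2.0\times10^{-19}$\,kg, $F_0=1.86\times10^{-18}$\,N and $a=9.3$\,m/s$^2$. We take $T_2=79\,\upmu$s and the least favorable rate $\gamma_2=4/T_2$, and assume $T_1=1$\,ms. For $\tau=10\,\upmu$s we find $\eta_0=11.9$\,pm, and $\tau_B=2.3\,\upmu$s suffices. The solutions of Eq.\,\eqref{eq:timing} are $0.38\,\upmu$s apart, so there is one with $12.4\,\upmu\text{s}\le t_d\le12.8\,\upmu$s. In Eq.\,\eqref{eq:main} the prefactor is 0.776, the fraction is 0.672 and $|\delta|<0.03$. Table~\ref{tab:numbers} lists the results.

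\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Sequence & Duration & Splitting & Contrast\\
\hline
Usual loop, free particle & $52\,\upmu$s & 1.6\,nm & 0.52\\
Theorem~\ref{thm:short}, $\omega/2\pi=1$\,kHz & 0.5\,ms & 15\,nm & $0.52\pm0.03$\\
Theorem~\ref{thm:short}, $\omega/2\pi=100$\,Hz & 5\,ms & 148\,nm & $0.52\pm0.03$\\
Theorem~\ref{thm:short}, $\omega/2\pi=10$\,Hz & 50\,ms & $1.48\,\upmu$m & $0.52\pm0.03$\\
\hline
\end{tabular}
\caption{Splitting at equal mass, gradient, spin coherence and contrast. The usual loop uses the levels $0$ and $1$, with forces $F_0,-F_0,F_0$ for times $T/4,T/2,T/4$. It has $\Delta x=aT^2/16$ and $V=e^{-T/T_2}$. The stated ranges follow from the bound on $\delta$. Only spin noise is included.}
\label{tab:numbers}
\end{table}

\section{The optimal contrast in a quadratic potential}

We now allow any bounded, piecewise continuous $\omega^2(t)$ on a time window $[0,T]$. This covers free fall, Paul traps and inverted potentials. A sequence may start and stop anywhere in the window.\\

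A \emph{loop} is a solution $\xi(t)$ of Eq.\,\eqref{eq:flow} with $z=0$ at both ends, for some $|F(t)|\le F_0$ and some piecewise constant $k(t)\in\{0,\pm1,\pm2\}$. Its \emph{cost} is $\int\gamma_{|k(t)|}dt$, so stretches with $k=0$ are free. Fix a time $t_*$, and let $J(\Delta x)$ be the infimum of the cost over loops with $|\xi(t_*)|\ge\Delta x$. Let $\cC_{\Delta x}$ be the part of $\cC$ obtained by keeping, at time $t_*$, only the terms $D(z)$ with $|\xi|\ge\Delta x$. This is the part of the fringe due to arms that were at least $\Delta x$ apart.

\begin{theorem}\label{thm:opt}
(a) Every sequence satisfies $|\cC_{\Delta x}|\le e^{-J(\Delta x)}$.

(b) Fix a loop $\xi$ with cost $J_\xi$ and $\xi(t_*)\neq0$. Let $\epsilon=\hbar m/(F_0^2T_2^3)$ tend to zero by taking $\hbar\to0$, with $\hbar^{-1}\int|f|\,dt$ bounded and the other parameters fixed. Then there are sequences for which
\begin{equation}
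\cC-e^{-J_\xi}e^{i\phi}\to0,\qquad \phi=\hbar^{-1}\!\int f\xi\,dt .
\end{equation}
The same holds for $\cC_{\Delta x}$ whenever $\Delta x<|\xi(t_*)|$. No relation between $T$ and $T_1$ or $T_2$ is required.
\end{theorem}

The optimal contrast is thus the solution of a classical minimum-fuel problem, and $T_1$ does not enter it. For the parameters above, $\epsilon=1.2\times10^{-5}$. Our error estimate for part (b) decreases slowly with $\epsilon$, so the numbers in this paper rely only on Theorem~\ref{thm:short} and part (a).\\

In a static harmonic trap, the amplitude $(\xi^2+\dot\xi^2/\omega^2)^{1/2}$ changes at a rate of at most $|k|a/\omega$. It must rise from zero to at least $\Delta x$ and return. Since $\gamma_{|k|}\ge|k|/T_2$, we get $J(\Delta x)\ge2\omega\Delta x/(aT_2)$. Hence a fringe of contrast $V$ can come from a splitting $\Delta x$ only if
\begin{equation}\label{eq:law}
m\omega\Delta x\le\tfrac12F_0T_2\ln(1/V),
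\end{equation}
however long or elaborate the sequence is. The two-kick loop of Eq.\,\eqref{eq:dx} has cost $2\tau/T_2$. By part (b) it reaches Eq.\,\eqref{eq:law} up to the factor $\sin(\omega\tau/2)/(\omega\tau/2)$, which tends to one in a weak trap. At the splittings of Table~\ref{tab:numbers} the bound is $V\le0.78$. The short sequence therefore already has two thirds of the largest possible contrast.

\section{Discussion}

It is useful to compare with an SGI whose two arms always carry different electron spin states. Such a loop has $k\ne0$ throughout, so its duration is at most $T_V=T_2\ln(1/V)$. If $|\omega^2(t)|\le\Omega^2$, then $|\ddot\xi|\le\Omega^2|\xi|+2a$. Integrating from the nearer end of the loop gives
\begin{equation}
\Delta x\le\frac{2a}{\Omega^2}\left[\cosh\frac{\Omega T_V}2-1\right].
\end{equation}
To match the last line of Table~\ref{tab:numbers}, such an SGI needs $\Omega>3.8\times10^5$\,s$^{-1}$. This is more than fifty times the diamagnetic frequency of $7\times10^3$\,s$^{-1}$ at $10^5$\,T/m. Our sequence needs no unstable potential, and its splitting grows without limit as the trap is weakened.\\

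Where quadratic amplification \cite{Braccini,Zhou} is available, Theorem~\ref{thm:opt}(b) applies to it as well, and the amplification stages then cost no spin coherence. The resulting contrast is the one that a perfect nuclear memory would give. No memory can improve the exponent. As shown in Appendix~B, part (a) remains true with any number of noiseless, initially unpolarized nuclear spins. Polarizing a nuclear register of dimension $d$ gains at most a factor $\sqrt d$.\\

The upper bound concerns the closed-loop signal. It does not cover open pathways that exploit a cold initial state, or sequences with intermediate measurements or optical pumping. Nonquadratic potentials such as that of Ref.\,\cite{Trenggana} are also outside our model.

\section{Outlook}

Several requirements remain for an experiment. Real spin noise has a slow component that is absent from $\cL$. Each gradient pulse can be made into an echo by exchanging the levels $\pm1$ at its midpoint and at its end, with the gradient reversed in between. This cancels a static magnetic detuning and changes none of our formulas, and it motivates our use of the Hahn-echo $T_2$.\\

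The sorting phase in Eq.\,\eqref{eq:timing} is about 200\,rad in our example and must be calibrated. For a fully relaxed spin, an error $\beta$ in this phase multiplies the main term by $(1+2\cos\beta)^2/9$ (Appendix~A). A relative error of $10^{-3}$ costs about 3\%.\\

The motion is as exposed to its environment as in any interferometer of the same size. White force noise with $\langle f(t)f(t')\rangle=S_f\,\delta(t-t')$ gives $\phi$ the variance $S_f\int\xi^2dt/\hbar^2$. Limiting the resulting loss to a factor $e$ requires $\sqrt{S_f}$ below about $6\times10^{-25}$, $2\times10^{-26}$ and $6\times10^{-28}$\,N/$\sqrt{\rm Hz}$ for the three traps of Table~\ref{tab:numbers}. These are demanding values. Anharmonicity will restrict the usable temperature, and rotation of the ND \cite{Japha} needs a separate analysis. The 1\,kHz example is the natural first test, since it gains an order of magnitude in splitting within half a millisecond.

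\section{APPENDIX A.\,\,\, Contrast of the short sequence}

\paragraph{Evolution of displacement operators.}
From $[x,D]=\xi D$ and $[p,D]=m\dot\xi D$, with $H_s=\langle s|H|s\rangle$, we have
\begin{equation}
-\frac i\hbar(H_sD-DH_{s'})=\frac i{2\hbar}\bigl\{(kF-m\omega^2\xi)x-\dot\xi p,\,D\bigr\}+\frac i\hbar\Bigl[f+\frac{s+s'}2F\Bigr]\xi D .
\end{equation}
Comparison with $\dot D=(i/2\hbar)\{m\ddot\xi x-\dot\xi p,D\}$ proves Eq.\,\eqref{eq:flow}. For each order $k$, the labels $z$ move by a bijection of phase space. The Hamiltonian evolution is therefore unitary for the inner product \eqref{eq:ip}. The generator $\cL$ is self-adjoint and nonpositive, has norm $\gamma_2$, and preserves both $k$ and $z$. Three facts follow.
\begin{itemize}
\item[(i)] Between MW pulses, the parts with different $(k,z)$ evolve independently and stay orthogonal. The norm of each decreases at a rate of at least $\gamma_{|k|}$.
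\item[(ii)] An MW pulse preserves every $\|X_z\|$.
\item[(iii)] All evolutions are contractions. By Duhamel's formula, omitting a damping term of norm $\Gamma$ for a time $t$ changes the evolution by at most $\Gamma t$ in norm.
\end{itemize}
The same statements hold for the adjoint evolution, which runs backwards in time.

\paragraph{Gradient pulses.}
Set $f=0$ and pass to the interaction picture of the trap. Labels are now solutions of $\ddot\xi+\omega^2\xi=0$, and we write $D[\xi]$. They obey
\begin{equation}
D[\xi]D[\eta]=e^{i\sigma(\xi,\eta)}D[\eta]D[\xi],\qquad \sigma(\xi,\eta)=m(\dot\xi\eta-\xi\dot\eta)/\hbar .
\end{equation}
Given a solution $\eta$, let $c(t)$ rise from 0 to 1 in a time $t_0$, with $\dot c=0$ at both ends and $\ddot c=\pm4/t_0^2$. The force $F=m(\ddot c\eta+2\dot c\dot\eta)$ drives the trajectory $c\eta$. It thus produces the unitary $D[\eta]^{S_z}$, up to a phase proportional to $S_z^2$ which we absorb into an MW pulse. Since $|\dot c|\le2/t_0$, this force is allowed if
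\begin{equation}\label{eq:reach}
4\bigl(|\eta|+t_0|\dot\eta|\bigr)\le at_0^2
\end{equation}
during the pulse. This gives the condition on $\tau_B$ in step 2.

\paragraph{Storing a coherence.}
Put $\alpha=2\pi/3$ and $O=\kb10D[\xi]$. Suppose that the solutions $\eta$ and $\zeta$ satisfy
\begin{equation}\label{eq:cong}
\sigma(\xi,\eta)\equiv\sigma(\zeta,\eta)\equiv\alpha,\qquad \sigma(\zeta,\xi)\equiv0\pmod{2\pi}.
\end{equation}
Define the quadrature $\theta$ by $D[\eta]=e^{-i\theta}$. Every $2\pi$-periodic function $u$ then obeys $u(\theta)D[\xi]=D[\xi]u(\theta+\alpha)$, and the same holds with $\zeta$ in place of $\xi$. With $\ket{e_j}=R\ket j$, the erasing and sorting unitaries are
\begin{equation}
G(\theta)=\sum_{j=-1}^1e^{-ij\theta}\kb{e_j}{e_j},\qquad K=D[\zeta]^{S_z}.
\end{equation}

For the moment, omit population relaxation during these two steps. The remaining dephasing commutes with the gradient evolution. In the erasing step it multiplies $\kb{e_j}{e_l}$ by $r_{|j-l|}$. Using $\langle e_j|1\rangle=e^{i\alpha j}/\sqrt3$ and $\langle0|e_l\rangle=1/\sqrt3$, we find that this step maps
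\begin{equation}\label{eq:erase}
O\ \longmapsto\ \frac13\sum_{j,l}r_{|j-l|}\,e^{i\alpha j}e^{-ij\theta}D[\xi]e^{il\theta}\kb{e_j}{e_l}
=\frac13D[\xi]\sum_{j,l}r_{|j-l|}\,e^{-i(j-l)\theta}\kb{e_j}{e_l}.
\end{equation}
The coefficient of $\kb ss$ is $D[\xi]\,w(\theta+\alpha s)$, where
\begin{equation}
w(\theta)=\tfrac19\bigl(3+4r_1\cos\theta+2r_2\cos2\theta\bigr).
\end{equation}
Further dephasing does not affect it. By Eq.\,\eqref{eq:cong}, sorting turns it into
\begin{equation}\label{eq:sort}
D[\zeta]^s\,D[\xi]\,w(\theta+\alpha s)\,D[\zeta]^{-s}=D[\xi]\,w(\theta),
\end{equation}
which is independent of $s$. The stored operator is therefore $Y+Z$. Here $Y=\mathbf 1_{\rm spin}\,D[\xi]w(\theta)$, while $Z$ is off-diagonal in the spin and has $\|Z\|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The splitting pulse maps $E$ to $e^{-\tau/T_2}O$, up to a known phase. The last pulse generates $\Delta x\sin(\omega t-\pi)=-\xi$, so its adjoint does the same. The two sorting pulses generate $\zeta_+$ and $-\zeta_-$, where
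\begin{equation}
\zeta_\pm=\Delta x\,(\sin\omega t\mp\tan\omega t_d\,\cos\omega t).
\end{equation}
We have $\sigma(\xi,\eta)=\sigma(\zeta_\pm,\eta)=m\omega\Delta x\,\eta_0/\hbar=\alpha$ and $\sigma(\zeta_\pm,\xi)=\pm m\omega\Delta x^2\tan(\omega t_d)/\hbar$. By Eq.\,\eqref{eq:timing}, both $\zeta_+$ and $\zeta_-$ satisfy Eq.\,\eqref{eq:cong}.

The adjoint of the retrieval is the storing map with $\zeta_-$ in place of $\zeta_+$. It sends $O$ to $Y+Z'$, with the same $Y$ and an off-diagonal $Z'$ of norm at most one. The waiting map $\cN=e^{T_w\cL}$ fixes $Y$. Hence
\begin{equation}
e^{2\tau/T_2}\cC=\langle Y+Z',\cN(Y+Z)\rangle=\|Y\|^2+\langle Z',\cN Z\rangle,
\end{equation}
and the last term has modulus at most $e^{-T_w/T_2}$.

The operator $Y$ has five components, with labels $\xi+n\eta$. Their squared norms are $9/27$ for $n=0$, $4r_1^2/27$ for $n=\pm1$, and $r_2^2/27$ for $n=\pm2$. By Eq.\,\eqref{eq:flow}, the force $f$ changes no label and multiplies the pathway $n$ by $e^{i(\phi+n\chi)}$. It leaves the bound on the off-diagonal term unchanged. Summing over $n$ gives the main term of Eq.\,\eqref{eq:main}. Finally, restoring population relaxation during storage and retrieval changes the bracket by at most $2t_s/T_1$, by (iii).
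\end{proof}

If $\sigma(\zeta_\pm,\xi)\equiv\pm\beta$ instead of zero, Eq.\,\eqref{eq:sort} acquires the factor $e^{\pm is\beta}$. Complete relaxation averages it over $s$, once for storage and once for retrieval. This gives the factor quoted in the Outlook.

\section{APPENDIX B.\,\,\, The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(a)]
Let $J_-(z,t)$ be the infimum of the cost of reaching $z$ at time $t$, starting from the origin at time $0$. Let $X(t)$ be the forward evolution of $E$. Every label in $X(t)$ is reachable, so the weighted norm
\begin{equation}
Q(t)=\sum_ze^{2J_-(z,t)}\|X_z(t)\|^2
\end{equation}
is finite. It equals one at the start of the sequence.

By (ii), MW pulses do not change $Q$. Consider an interval of length $\ell$ without MW pulses. The part of order $k$ at $z$ moves to a label $z'$ with
\begin{equation}
J_-(z',t+\ell)\le J_-(z,t)+\gamma_{|k|}\ell ,
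\end{equation}
because this motion may be appended to any path that reaches $z$. By (i), the squared norm of that part is multiplied by at most $e^{-2\gamma_{|k|}\ell}$, and different parts stay orthogonal. Thus $Q$ does not increase, and $Q(t_*)\le1$.

Let $B$ be the adjoint evolution of $E$ from the end of the sequence back to $t_*$. Let $J_+(z)$ be the infimum of the cost of going from $z$ at time $t_*$ to the origin at time $T$. The same argument gives $\sum_ze^{2J_+(z)}\|B_z\|^2\le1$. Joining the two paths produces a loop, so $J_-(z,t_*)+J_+(z)\ge J(\Delta x)$ whenever $|\xi|\ge\Delta x$. The Cauchy-Schwarz inequality now gives
\begin{equation}
|\cC_{\Delta x}|\le\sum_{|\xi|\ge\Delta x}\|B_z\|\,\|X_z\|
\le e^{-J(\Delta x)}\sum_{|\xi|\ge\Delta x}\bigl(e^{J_+}\|B_z\|\bigr)\bigl(e^{J_-}\|X_z\|\bigr)\le e^{-J(\Delta x)},
\end{equation}
where the sums run over labels present in both $B$ and $X(t_*)$.
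\end{proof}

Now add a noiseless register of dimension $d$ that feels no gradient force, and allow arbitrary joint pulses on the register and the spin. Include the normalized trace over the register in Eq.\,\eqref{eq:ip}. Facts (i) and (ii) still hold. A register state $\rho_n$ corresponds to the initial operator $E\otimes d\rho_n$, whose norm is $(d\Tr\rho_n^2)^{1/2}$. The bound is multiplied by this number, which is one for an unpolarized register and never exceeds $\sqrt d$.

\section{APPENDIX C.\,\,\, Attaining the bound}

We first improve the erasing step so that the factor $19/27$ is replaced by a number close to one. We keep the notation of Appendix~A and assume Eq.\,\eqref{eq:cong}. For a matrix function $A(\theta)$, Parseval's identity shows that $\|D[\xi]A(\theta)\|^2$ is the mean of $\Tr A^\dagger A$ over one period. We may therefore also use square-integrable functions of $\theta$.

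\paragraph{The ideal eraser.}
Let $\vartheta(\theta)$ be the multiple of $\alpha$ nearest to $\theta$, and put $G_\infty=G(\vartheta(\theta))$. This is the operation in Eq.\,\eqref{eq:idea}. Since $\vartheta(\theta+\alpha)=\vartheta(\theta)+\alpha$, Eq.\,\eqref{eq:erase} holds without noise and with $\vartheta$ in place of $\theta$. Its matrix elements are $D[\xi]\,b(\vartheta+\alpha s)\,b(\vartheta+\alpha s')$, where $b(y)=(1+2\cos y)/3$. Now $b(\alpha n)$ is one if $3$ divides $n$ and zero otherwise. The result is thus diagonal, and sorting turns it into
\begin{equation}
Y_\infty=\mathbf 1_{\rm spin}\,D[\xi]\,b^2(\vartheta(\theta)),\qquad \cN Y_\infty=Y_\infty .
\end{equation}

\paragraph{A finite approximation.}
On the span of $\ket{e_{-1}}$ and $\ket{e_1}$, the ideal eraser is $U_\infty=\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta})$. Let $g$ be the convolution of $e^{i\vartheta}$ with the Fej\'er-Korovkin probability density on $[-\pi,\pi]$,
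\begin{equation}
\kappa(y)\propto\Bigl|\sum_{n=0}^N\sin\frac{\pi(n+1)}{N+2}\,e^{iny}\Bigr|^2,\qquad \int\kappa(y)\cos y\,dy=\cos\frac\pi{N+2}.
\end{equation}
From $|y|\le\pi|\sin(y/2)|$ and the Cauchy-Schwarz inequality, $\int\kappa(y)|y|\,dy\le\pi^2/(2N+4)$.

The function $g$ is a trigonometric polynomial of degree at most $N$, with $|g|\le1$. The Fej\'er-Riesz theorem states that a nonnegative trigonometric polynomial of degree $2N$ is the squared modulus of a polynomial of degree $2N$ in $e^{i\theta}$. After a shift of frequencies, $1-|g|^2=|q|^2$ with $q$ of trigonometric degree at most $N$. Set
\begin{equation}
U_N=\begin{pmatrix}g&-\bar q\\ q&\bar g\end{pmatrix}\in SU(2),
\end{equation}
and let $G_N$ act as $U_N$ on the same span and as the identity on $\ket{e_0}$.

By Theorem~2 of Ref.\,\cite{Haah}, an $SU(2)$-valued trigonometric polynomial of degree at most $N$ is a constant unitary times at most $2N$ factors $e^{i\theta/2}P+e^{-i\theta/2}(1-P)$, where each $P$ is a rank-one projector. Each factor is the gradient pulse $D[\eta/2]^{S_z}$ placed between two MW pulses. Thus $G_N$ takes a time of at most $2N\tau_B$.

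\paragraph{The error.}
The difference $U_N-U_\infty$ has the same quaternion form as $U_N$. It is therefore a scalar $\lambda(\theta)\ge0$ times a unitary, with $\lambda^2=|g-e^{i\vartheta}|^2+|q|^2=2-2\operatorname{Re}(ge^{-i\vartheta})$. Denoting the mean over $\theta$ by a bar,
\begin{equation}
\overline{\lambda^2}=\int\kappa(y)\,\overline{\bigl|e^{i\vartheta(\theta-y)}-e^{i\vartheta(\theta)}\bigr|^2}\,dy
\le\frac3\alpha\int\kappa(y)|y|\,dy\le\frac{9\pi}{4(N+2)} .
\end{equation}
Here the squared difference is at most 3, and it is nonzero on a fraction of at most $|y|/\alpha$ of the period.

Both $\ket0$ and $\ket1$ have weight $2/3$ in the span of $\ket{e_{\pm1}}$. By the triangle inequality, the stored operator $X=KG_NOG_N^\dagger K^\dagger$ satisfies
\begin{equation}
\|X-Y_\infty\|^2\le\tfrac83\,\overline{\lambda^2}\le\frac{6\pi}{N+2}.
\end{equation}
We retrieve with the inverse unitaries. The map $\cN$ is self-adjoint, obeys $0\le\cN\le1$ and fixes $Y_\infty$. Since $\|X\|=1$,
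\begin{equation}
0\le1-\langle X,\cN X\rangle=\langle X-Y_\infty,(1-\cN)(X-Y_\infty)\rangle\le\|X-Y_\infty\|^2 .
\end{equation}
Noise during the pulses is restored by (iii). The full map $\mathcal M$ for storing, waiting and retrieving thus satisfies
\begin{equation}\label{eq:memory}
\bigl|1-\langle O,\mathcal MO\rangle\bigr|\le\frac{6\pi}{N+2}+\gamma_2\,(4N\tau_B+2\tau_K)
\end{equation}
for every waiting time, where $\tau_K$ is the time needed to generate $\pm\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
If $\xi$ vanishes identically on a stretch with $k=0$, cut the loop there and keep the piece containing $t_*$. We treat this case at the end, and first assume that there is no such stretch.

On a stretch with $k\ne0$, use an MW pulse to turn the spin factor into $\kb s{s'}$ with $s-s'=k$, and apply the force of the loop. By Eq.\,\eqref{eq:flow}, the label follows $\xi$ and the amplitude decays at exactly the rate $\gamma_{|k|}$. The phase is $\hbar^{-1}\int f\xi\,dt$ plus a known term, which we remove by an MW pulse.

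On a stretch with $k=0$, the separation $\xi$ is a nonzero force-free solution. Fix a second solution $\eta_1$ with $m(\dot\xi\eta_1-\xi\dot\eta_1)=1$. For an integer $M\equiv1\pmod3$ choose
\begin{equation}
\zeta=\xi/M,\qquad \eta=\alpha M\hbar\,\eta_1 .
\end{equation}
Then $\sigma(\zeta,\eta)=\alpha$, $\sigma(\xi,\eta)=M\alpha$ and $\sigma(\zeta,\xi)=0$, so Eq.\,\eqref{eq:cong} holds. Take $M$ of order $\epsilon^{-1/3}$ and $N$ of order $\epsilon^{-1/6}$. By Eq.\,\eqref{eq:reach} we may choose $\tau_B=O(\epsilon^{1/3})$ and $\tau_K=O(\epsilon^{1/6})$. For small $\epsilon$, storage and retrieval fit at the two ends of the stretch, and the right side of Eq.\,\eqref{eq:memory} is $O(\epsilon^{1/6})$. As $\mathcal M$ is a contraction,
\begin{equation}
\|\mathcal MO-O\|^2\le2\,\bigl|1-\langle O,\mathcal MO\rangle\bigr|\to0 .
\end{equation}

During this stretch, every separation generated from $O$ lies within $4N|\eta|+4|\zeta|$ of $\xi$, and this distance tends to zero uniformly. By Eq.\,\eqref{eq:flow} and Duhamel's formula, the force $f$ then supplies the common phase $\hbar^{-1}\int f\xi\,dt$, with an error of at most $\hbar^{-1}\int|f|(4N|\eta|+4|\zeta|)\,dt\to0$.

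There are finitely many stretches and all maps are contractions, so the errors add and their sum tends to zero. A last MW pulse returns the spin factor to $E$. This proves the statement for $\cC$. At time $t_*$ the evolved operator has, up to a part of vanishing norm, only separations tending to $\xi(t_*)$. The statement for $\cC_{\Delta x}$ follows.

It remains to treat stretches with $k=0$ on which $\xi\equiv0$. The piece containing $t_*$ has no greater cost than the whole loop, so it already suffices to attain the bound in part (a). To reproduce the whole loop, omit such stretches at the two ends by starting later and stopping earlier. In an interior stretch, take $k=1$ for a time $t_0$ and generate a nonzero solution of size $O(t_0^2)$, as allowed by Eq.\,\eqref{eq:reach}. Coast with it, and remove it in the same way at the end of the stretch. This changes the cost and $\phi$ by $O(t_0)$. Apply the construction above to the modified loop, and let $t_0\to0$ sufficiently slowly with $\epsilon$.
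\end{proof}

\end{document}
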